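\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dvp}{\dot\varphi}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\J}{\mathbf J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sfo}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

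\title[Plasma-vacuum interface with vanishing density]{Well-posedness of the plasma-vacuum interface problem with vanishing density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional plasma-vacuum problem of ideal compressible magnetohydrodynamics (MHD) with no lower bound on the plasma density. If the density tends to zero at the interface and the magnetic field does not, then the Alfv\'en speed is unbounded and the usual theory of characteristic free boundaries does not apply.

We prove that the nonlinear problem in a periodic channel is locally well-posed for arbitrary bounded measurable profiles of density and temperature across the field lines. The density may jump, decay at any rate, or vanish on any set of field lines, and the displacement current may be kept or neglected. We assume that the field lines are graphs, that the data are smooth along them and compatible, and that the velocity differs from a Lipschitz function by less than the tube speed. This threshold is optimal for estimates that are uniform in the profile.

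The time of existence is uniform for bounded families of profiles and data, and the solution is a Lipschitz function of the profile in $L^2$. We also show that these solutions are limits of solutions in which the vacuum is filled by a tenuous plasma.
\end{abstract}

\maketitle

\section{Introduction}

In the ideal MHD description of magnetic confinement, a perfectly conducting plasma is separated from the wall by a vacuum that carries a magnetic field (see, e.g., \cite{GP}). In a typical confined state the pressure and the density decrease to zero towards the edge, while the magnetic field stays strong. Moreover, the ``vacuum'' is in reality a plasma of very low density.

For the classical model, where the vacuum field solves the pre-Maxwell system, Secchi and Trakhinin \cite{ST} proved local well-posedness when the fields on the two sides of the interface are not collinear. The case of zero vacuum field was treated under a Rayleigh--Taylor sign condition in \cite{TW,LZ}. Catania, D'Abbicco and Secchi \cite{CDS14,CDS16} kept the displacement current in the vacuum. In \cite{CDS16}, which is our starting point, they showed that in two dimensions rectilinear interfaces are weakly stable, resonances aside; see \cite{T24} for variable coefficients. Nonlinear existence in two dimensions is due to Morando, Secchi, Trakhinin, Trebeschi and Yuan \cite{MSTTY} for the classical model, and to Secchi, Trakhinin and Wang \cite{STW} for relativistic MHD coupled with the Maxwell equations.

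All these works require the density to be positive up to the interface, and hence to jump there. If $\rho\to0$ while $H\ne0$, the Alfv\'en speed $|H|/\sqrt\rho$ tends to infinity, and the hyperbolic system turns gradually into the elliptic vacuum system. This degeneracy is opposite to that of the physical vacuum problem in gas dynamics \cite{CS,JM,LL}, where the sound speed tends to zero. At a diffuse plasma edge both occur together: the fast speed blows up and the slow speed vanishes. We know of no previous nonlinear existence theorem for such an interface.

In this paper we solve this problem in two dimensions, for fields whose lines are graphs over a periodic channel. No assumption is made on the way in which the density vanishes. The density and temperature profiles across the field lines are arbitrary nonnegative bounded measurable functions. Thus sharp interfaces, diffuse edges, tenuous plasmas and infinite stacks of current-vortex sheets and vacuum gaps are covered by one existence theorem, with a uniform lifespan (Theorem~\ref{thm:ex}). The solution is unique and is Lipschitz with respect to the profile (Theorem~\ref{thm:stab}). It is the limit of solutions with positive density, which justifies the vacuum model (Theorem~\ref{thm:ten}). The only stability condition limits the non-Lipschitz part of the velocity shear, together with a subluminal speed condition if the displacement current is kept. The limit on the shear cannot be raised (Proposition~\ref{prop:sharp}).

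There are three difficulties. First, no derivative across the field lines is available. We take the magnetic flux as a coordinate, so that all interfaces become fixed and differentiation in time and along the field lines commutes with the profile. Second, the natural energy is positive only in a frame that moves with the plasma up to the slow speed, and this speed may vanish. Yet the frame must be Lipschitz across the field lines, and the plasma velocity is not. We use the frame of beads sliding freely on the moving field lines. Third, the energy gives no control of the plasma where the density is small. We recover it on each field line separately, from a one-dimensional wave equation driven by the position of the line and by the total pressure.

Several ingredients have a history. Our energy is that of Frieman and Rotenberg \cite{FR} in a moving frame, and is closely related to Trakhinin's secondary symmetrization \cite{T05}. For a single current-vortex sheet our stability condition corresponds to that of \cite{MSTY}. The equation on a field line is the longitudinal equation of a thin flux tube \cite{Sp}. Solutions which are regular only along a linearly degenerate field were studied in one dimension by Corli and Gu\`es \cite{CG}.

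We do not treat three dimensions, magnetic nulls, or data of finite tangential regularity. For a sharp interface, \cite{MSTTY,STW} need less in the last two respects.

The plan is as follows. Section~\ref{sec:form} formulates the problem in flux coordinates, and Section~\ref{sec:main} states the results. In Section~\ref{sec:red} we enlarge and linearize the system. The symmetrizer is constructed in Section~\ref{sec:sym}, and the linearized problem is solved in Section~\ref{sec:en}. Section~\ref{sec:proofs} treats the nonlinear problem, and Section~\ref{sec:modes} the optimality of the stability condition. The Nash--Moser framework is described in Appendix~\ref{app}.

\section{Formulation of the problem}\label{sec:form}

Let $\T=\R/2\pi\mathbb Z$. We consider the channel $w_0(t,x_2)<x_1<w_1(t,x_2)$, $x_2\in\T$, between two perfectly conducting walls with prescribed smooth motion. The velocity $\mathbf v=(v,u)$ and the magnetic field $H=(H_1,H_2)$ are planar, and the electric field has one component $E$, normal to the plane. The fields obey
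\begin{equation}\label{maxw}
\p_tH_1+\p_2E=0,\quad \p_tH_2-\p_1E=0,\quad \dv H=0,\quad j=\p_1H_2-\p_2H_1-\eps^2\p_tE .
\end{equation}
Here $\eps$ is the inverse speed of light where the displacement current is kept, and $\eps=0$ where it is neglected. In the vacuum $\rho=p=j=0$. The plasma is a polytropic gas with exponent $\gamma>1$:
\begin{equation}\label{mhd}
\begin{aligned}
&\p_t\rho+\dv(\rho\mathbf v)=0, &&\rho(\p_t+\mathbf v\cdot\nabla)\mathbf v+\nabla p=j\,(-H_2,H_1),\\
&(\p_t+\mathbf v\cdot\nabla)(p\rho^{-\gamma})=0, &&E=uH_1-vH_2 .
\end{aligned}
\end{equation}
Interfaces and walls are field lines, frozen in the field on each side and moving with the adjacent plasma. The total pressure
\[
q=p+\tfrac12\bigl(|H|^2-\eps^2E^2\bigr)
\]
is continuous across the interfaces.

\medskip
\textbf{Reduction to a fixed domain.} Assume that $|H_2|$ is bounded above and below. We label the field lines by the unsigned flux $z=\int_{w_0}^{x_1}|H_2|\,dx_1$, normalized to range over $I=(0,1)$, and write them as $x_1=\vp(t,y,z)$, $x_2=y$. Then
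\[
H=\pm\frac{(\vp_y,1)}{\vp_z},\qquad E=\mp\frac{\vp_t}{\vp_z},\qquad v=D\vp,\qquad D:=\p_t+u\,\p_y .
\]
The sign depends only on $z$ and drops out of the equations. We label the particles on each field line by $a(t,y,z)$, with $a-y$ periodic, so that $u=-a_t/a_y$ and $Da=0$. The equations for mass and entropy are solved by
\begin{equation}\label{thermo}
\rho=\frac{\varrho(z)\,\mu}{\vp_z},\quad \mu=m(a,z)a_y,\qquad p=\varrho(z)c(z)^2P,\quad P=\Bigl(\frac{\sigma}{\vp_z}\Bigr)^{\gamma},\quad \sigma=s(a,z)a_y .
\end{equation}
The functions $m,s>0$ describe the variation of the data along the field lines. The functions $\varrho\ge0$ and $c^2\ge0$ give the size of the density and of the temperature on each line. We let $\eps=\eps(z)$ as well.

Put $N=1+\vp_y^2$, so that $q=p+(N-\eps^2\vp_t^2)/(2\vp_z^2)$. Where $\eps$ is constant, the chain rule gives
\[
\pm j=\p_t\Bigl(\frac{\eps^2\vp_t}{\vp_z}\Bigr)-\p_y\Bigl(\frac{\vp_y}{\vp_z}\Bigr)+\p_z(q-p).
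\]
The components of the momentum equation along $(1,0)$ and $(\vp_y,1)$ therefore become
\begin{align}
\Eb_1(\vp,a)&:=\varrho\mu\,Dv+\p_t\Bigl(\frac{\eps^2\vp_t}{\vp_z}\Bigr)-\p_y\Bigl(\frac{\vp_y}{\vp_z}\Bigr)+\p_zq=0,\label{E1}\\
\Eb_2(\vp,a)&:=Du+\vp_y\,Dv+c^2\,\frac{\vp_z}{\mu}\,P_y=0,\label{E2}
\end{align}
with the boundary conditions
\begin{equation}\label{bc}
\vp|_{z=0}=w_0,\qquad \vp|_{z=1}=w_1 .
\end{equation}

We impose \eqref{E1} in the sense of distributions on the whole of $I$. It then contains the continuity of $q$ at the interfaces, and on a vacuum interval it reads $j=0$. Where $\varrho=0$ the unknown $a$ does not enter \eqref{E1}, and \eqref{E2} only defines a convenient extension of the velocity. Hence \eqref{E1}--\eqref{bc} is the original problem when the solution is piecewise smooth. For $\eps\equiv0$ and any $\varrho$, it gives a weak solution of the MHD equations. Indeed, the conservation laws for the two components of momentum, pulled back to $(t,y,z)$, are $\Eb_1=0$ and $\varrho\mu\Eb_2-\vp_y\Eb_1=0$.

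\medskip
\textbf{Examples.} Fix $z_*\in I$. The choice $\varrho=c=\mathbf 1_{z>z_*}$, $\eps=\eps_0\mathbf 1_{z<z_*}$ gives the nonlinear problem formulated in \cite{CDS16}, and $\eps_0=0$ gives the classical one. The choice
\begin{equation}\label{edge}
\varrho=(z-z_*)_+^{1/(\gamma-1)},\qquad c^2=(z-z_*)_+,\qquad \eps\ \text{constant},
\end{equation}
gives a diffuse edge, at which the gas has the physical vacuum behavior and the magnetic field does not vanish.

\section{Main results}\label{sec:main}

We begin with the function spaces.

\begin{Def}
Let $Z=(\p_t,\p_y)$ denote the tangential derivatives. The space $\Sc$ consists of the functions on $[0,T]\times\T\times I$ such that
\[
|f|_n:=\max_{|\ell|\le n}\|Z^\ell f\|_{L^\infty}<\infty\qquad\text{for all }n .
\]
We set $\Sc^1=\{f\in\Sc: f_z\in\Sc\}$, with norms $|f|_n+|f_z|_n$, and $\Sc^{-1}=\p_z\Sc$, normed by the primitive of mean zero in $z$. The same symbols are used for functions independent of $t$. A function is \emph{flat} if it vanishes to infinite order at $t=0$. We write $\|\cdot\|$ for the norm of $L^2(\T\times I)$.

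A \emph{profile} is a collection $(\varrho,c,\eps,m,s)$, where $\varrho,c,\eps\in L^\infty(I)$ are nonnegative, and $m,s\in\Sc$ are independent of $t$ and bounded below by a positive constant. A \emph{solution} is a pair with $\vp\in\Sc^1$, $a-y\in\Sc$, $\inf\vp_z>0$, $\inf a_y>0$, which satisfies \eqref{E1}--\eqref{bc}.
\end{Def}

\begin{Def}
A \emph{state} is a triple $W=(\vp,\beta,\alpha)$ with $\vp,\beta-y\in\Sc^1$ and $\alpha\in\Sc$. We associate with it
\[
a=\beta+c\alpha,\quad U=-\frac{\beta_t}{\beta_y},\quad D_U=\p_t+U\p_y,\quad \omega=-\frac{D_U\alpha}{a_y},\quad \nu=1-\eps^2\bigl(U^2+(D_U\vp)^2\bigr).
\]
Since $Da=D_U\beta=0$, we have $u=U+c\,\omega$. The state is \emph{stable}, with margin $\delta>0$, if
\begin{equation}\label{stab}
\vp_z,\ a_y,\ \beta_y,\ \nu\ \ge\ \delta,\qquad
\mu\,\vp_z\,\omega^2\,\bigl(\gamma p+\nu|H|^2\bigr)\le(1-\delta)\,\gamma\nu P .
\end{equation}
A solution $(\vp,a)$ is stable if it comes from a stable state.
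\end{Def}

Where $p>0$ and $\eps=0$, the last inequality says that
\[
|u-U|^2\le(1-\delta)\,\frac{H_2^2}{\rho}\,\frac{\gamma p}{\gamma p+|H|^2}.
\]
In other words, $u$ differs from the Lipschitz function $U$ by less than the $x_2$-component of the tube (or cusp) velocity. The condition on $\nu$ says that the reference velocity $(D_U\vp,U)$ is slower than light.

\medskip
\textbf{Assumptions on the data.} We prescribe
\begin{equation}\label{ic}
\vp=\vp_0,\qquad\vp_t=\vp_1,\qquad a=y,\qquad u=u_0:=U_0+c\,\omega_0\qquad\text{at }t=0,
\end{equation}
and we assume the following.
\begin{itemize}
\item[(H1)] $\vp_0,\vp_1,U_0\in\Sc^1$ and $\omega_0\in\Sc$.
\item[(H2)] \eqref{stab} holds at $t=0$, with $\beta=y$, $U=U_0$ and $\omega=\omega_0$.
\item[(H3)] There are $\vp_k\in\Sc^1$, $k\ge2$, such that the formal series $\vp=\sum_{k\ge0}\vp_kt^k/k!$, together with the formal series for $a$ determined by \eqref{E2} and \eqref{ic}, satisfies \eqref{E1} and \eqref{bc}.
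\end{itemize}
Assumption (H3) collects the compatibility conditions, and it is necessary for the existence of a solution. If $\eps=0$ and the initial velocity is Lipschitz across the field lines, we may take $\omega_0=0$. Then (H2) only says that $\inf\p_z\vp_0>0$.

A family of profiles, walls and data is \emph{bounded} if each norm of each of the functions above, including every $\vp_k$, is bounded on the family, and if $\delta$ and the lower bounds of $m,s$ are uniform.

\begin{Thm}\label{thm:ex}
Let a profile and data satisfying \textup{(H1)--(H3)} be given. Then there is $T>0$ such that \eqref{E1}--\eqref{bc}, \eqref{ic} has a stable solution on $[0,T]$. For a bounded family, $T$, the margin of stability and the bounds for each norm of the solution can be taken uniform.
\end{Thm}

\begin{Thm}\label{thm:stab}
Let $(\vp,a)$ be a stable solution on $[0,T]$. Let $(\tilde\vp,\tilde a)$ be any solution with the same walls and a possibly different profile. Set
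\begin{align*}
\mathcal D(t)&=\|\tilde\vp-\vp\|_{H^1(\T\times I)}+\|(\sqrt\varrho+\eps)(\tilde\vp-\vp)_t\|+\|\sqrt\varrho\,(\tilde u-u,\ \tilde a-a,\ c\,\tilde a_y-c\,a_y)\|,\\
\Delta&=\|(\tilde\varrho,\tilde c^2,\tilde\eps^2,\tilde m,\tilde s)-(\varrho,c^2,\eps^2,m,s)\|_{L^2(I;C^1(\T))} .
\end{align*}
Then $\mathcal D(t)\le C(\mathcal D(0)+\Delta)$ on $[0,T]$. The constant depends only on $T$, on the lower bounds in the definitions, and on finitely many norms of the profiles, of the stable state and of $(\tilde\vp,\tilde a)$. In particular, the data determine $\vp$ everywhere and $a$ wherever $\varrho>0$.
\end{Thm}

\begin{Thm}\label{thm:ten}
Let $(\vp,a)$ be a stable solution on $[0,T]$, and let $0<t_0<T$. For all small $\eta>0$, the problem with $\varrho$ replaced by $\varrho+\eta$ has a stable solution $(\vp^\eta,a^\eta)$ on $[t_0,T]$ such that, on this interval and for every $n$,
\[
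|\vp^\eta-\vp|_n+|\vp^\eta_z-\vp_z|_n+|a^\eta-a|_n\le C_n\eta .
\]
\end{Thm}

Regularity across the field lines is propagated when it is present initially.

\begin{Prop}\label{prop:reg}
Let $(\vp,a)$ be a stable solution satisfying \eqref{ic}, and put $\Xi=(c^2,\varrho c^2,\eps^2,m,s,u_0)$. For each $n$ there are $C$ and $n'$ such that, for almost all $z,z'$,
\[
\|(a,\vp_z)(\cdot,z)-(a,\vp_z)(\cdot,z')\|_{C^n([0,T]\times\T)}\le C\bigl(|z-z'|+\|\Xi(z)-\Xi(z')\|_{C^{n'}(\T)}\bigr).
\]
\end{Prop}

For the diffuse edge \eqref{edge} with Lipschitz data and $H_2>0$, it follows that $\mathbf v$, $p$ and $H$ are Lipschitz in the whole channel. In particular no surface current forms.

\begin{Rem}\label{rem:data}
Nontrivial compatible data exist for every $\varrho,c,\eps$. Take $m=s=1$, let $u_0=U_0(z)$ be Lipschitz with $\|\eps U_0\|_{L^\infty}<1$, and determine $\vp_0(z)$ from $q=\text{const}$. This is a stable steady solution. It satisfies (H3) for every motion of the walls that starts flatly from rest, and we obtain a bounded family if $\varrho,c$ range over a bounded set. We shall see that, if the motion of the walls is small, the solution exists on any prescribed time interval. After the walls have stopped, it provides compatible data for the problem with fixed walls.
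\end{Rem}

\section{Some reductions}\label{sec:red}

\textbf{Enlarging the system.} If $c$ is not bounded below, the condition $u=U+c\,\omega$ is not open in $(\vp,a)$. We therefore take the state $W$ as the unknown. Write $\Eb_2=\Bc+c^2\Gc$, where $\Gc=\vp_zP_y/\mu$ and
\[
\Bc(\vp,a)=Du+\vp_yDv=N\,Du+\vp_y\bigl(\vp_{tt}+2u\vp_{ty}+u^2\vp_{yy}\bigr).
\]
The operator $\Bc$ contains only tangential derivatives and does not involve the profile. The equation $\Bc=0$ describes beads sliding freely on the field lines. Let $\Bc_\vp,\Bc_a$ be the partial linearizations of $\Bc$, and define $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ by
\begin{equation}\label{Phi}
\Phi_1=\Eb_1(\vp,a),\qquad \Phi_2=\Bc(\vp,\beta),\qquad \Phi_3=\int_0^1\Bc_a(\vp,\beta+\tau c\alpha)\alpha\,d\tau+c\,\Gc(\vp,a).
\end{equation}
Then $\Phi(W)\in\Sc^{-1}\times\Sc^1\times\Sc$ and $\Phi_2+c\,\Phi_3=\Eb_2$. It is enough to solve $\Phi(W)=0$.

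\medskip
\textbf{Eliminating $\vp_z$.} Set $\mathfrak n=N-\eps^2\vp_t^2$ and $\mathfrak h=\mathfrak n/\vp_z^2$. Since $\vp_t=D_U\vp-U\vp_y$, the Cauchy--Schwarz inequality gives, for a stable state,
\begin{equation}\label{hnu}
\mathfrak n\ge\nu N,\qquad \mathfrak h\ge\nu|H|^2 .
\end{equation}
Hence $q=\varrho c^2(\sigma/\vp_z)^\gamma+\mathfrak n/(2\vp_z^2)$ is a decreasing diffeomorphism of $(0,\infty)$ as a function of $\vp_z$. We obtain smooth functions $\Lambda,\Pi$ such that
\begin{equation}\label{Pi}
\vp_z=\Lambda(q,\mathfrak n,\varrho c^2,\sigma),\qquad P=\Pi(q,\mathfrak n,\varrho c^2,\sigma),\qquad \sigma\,\Pi_\sigma=\frac{\gamma P\,\mathfrak h}{\gamma p+\mathfrak h}>0 .
\end{equation}
Thus, once $\vp$ and $q$ are known on a field line, \eqref{E2} becomes a closed equation for $a$ on that line:
\begin{equation}\label{tube}
\Bc(\vp,a)+c^2\,\frac\Lambda\mu\,\p_y\Pi=0 .
\end{equation}
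For a solution, both $\vp$ and $q$ belong to $\Sc^1$, the latter by \eqref{E1}.

\medskip
\textbf{Linearization.} Fix a stable state, not necessarily a solution. We denote variations by a dot and set
\begin{gather*}
\dot a=-a_yX,\qquad Y=(\dvp,X),\qquad\theta=\dvp_z/\vp_z,\qquad d=X_y+\theta,\\
A=\dvp_t-\vp_t\theta,\qquad B=\dvp_y-\vp_y\theta,\qquad \xi=D\dvp+\vp_yDX .
\end{gather*}
The symbol $\Oc(f_1,\dots,f_k)$ stands for a linear combination of the $f_i$ with coefficients in $\Sc$. The letter $R$ stands for any expression
\[
R=\Oc(D_U\dvp,\ \dvp_y,\ \dvp_z,\ D_UX,\ cX_y,\ X).
\]
Note that $X_y$ occurs in $R$ only with the factor $c$. Since $D=D_U+c\,\omega\,\p_y$, both $DX$ and $D\dvp$ are of type $R$. In the linearized equations all coefficients are smooth functions of the profile and of finitely many tangential derivatives of $W$, $\vp_z$ and $\beta_z$.

From $Da=0$ and \eqref{thermo} we get
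\begin{equation}\label{var}
\begin{gathered}
\dot u=DX-u_yX,\qquad \dot v=\xi+\Oc(X),\qquad \dot\mu=-\p_y(\mu X),\\
\dot\sigma=-\p_y(\sigma X),\qquad \dot P=-\gamma Pd+\Oc(X).
\end{gathered}
\end{equation}
Hence the variations of $Du$ and $Dv$ are $D^2X+R$ and $D\xi+R$. The term $\varrho\dot\mu\,Dv$ contains $X_y$ without the factor $c$, and we write it as $\p_y(\varrho\,\Oc(X))+\varrho R$. The linearized operators are therefore
\begin{equation}\label{lin}
\dot\Eb_1=\mathcal L_1Y+\varrho R+\p_y\bigl(\varrho\,\Oc(X)\bigr)+\p_z\bigl(\varrho\,\Oc(X)\bigr),\qquad
\varrho\mu\,\dot\Eb_2=\mathcal L_2Y+\varrho R,
\end{equation}
where
\begin{align*}
\mathcal L_1Y&=\varrho\mu\,D\xi+\p_t\Bigl(\frac{\eps^2A}{\vp_z}\Bigr)-\p_y\Bigl(\frac B{\vp_z}\Bigr)+\p_z\Bigl(\frac{\vp_yB-\eps^2\vp_tA-\theta}{\vp_z^2}-\gamma p\,d\Bigr),\\
\mathcal L_2Y&=\varrho\mu\,D(DX+\vp_y\xi)-\p_y(\gamma p\,\vp_z\,d).
\end{align*}
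We shall first solve
\begin{equation}\label{linprob}
\dot\Eb_1=\p_zg,\qquad\dot\Eb_2=f,\qquad\dvp|_{z=0,1}=0 .
\end{equation}

\section{Constructing a symmetrizer}\label{sec:sym}

Since $\mu_t+(u\mu)_y=0$, the operators $\mathcal L_1,\mathcal L_2$ are the Euler--Lagrange operators of the quadratic Lagrangian
\[
\mathfrak L=\frac{\varrho\mu}2\bigl(\xi^2+(DX)^2\bigr)-\frac{\gamma p\,\vp_z}2\,d^2+\frac{\eps^2A^2-B^2-\theta^2}{2\vp_z}.
\]
We regard $\mathfrak L$ as a quadratic form in two groups of variables, $(D_U\dvp,D_UX)$ and $(\dvp_y,\dvp_z,X_y)$. Let $\mathfrak M$ be $2\mathfrak L$ with the second group set to zero, and let $\mathfrak K$ be $-2\mathfrak L$ with the first group set to zero.

\begin{Lem}\label{lem:pos}
There is $\kappa>0$, depending only on $\delta$, on the lower bounds of $m,s$, and on upper bounds for the profile and the first derivatives of the state, such that
\[
\mathfrak M\ge\kappa\bigl((\varrho+\eps^2)(D_U\dvp)^2+\varrho(D_UX)^2\bigr),\qquad
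\mathfrak K\ge\kappa\bigl(\dvp_y^2+\dvp_z^2+\varrho c^2X_y^2\bigr).
\]
\end{Lem}

\begin{proof}
The first bound is clear from
\[
\mathfrak M=\varrho\mu\bigl((D_U\dvp+\vp_yD_UX)^2+(D_UX)^2\bigr)+\eps^2(D_U\dvp)^2/\vp_z .
\]
For the second, let $D_U\dvp=D_UX=0$ and put $V=(\dvp_y+\vp_yX_y,\,X_y)$. Then $(\xi,DX)=c\,\omega V$ and $A=-UB-(D_U\vp)\theta$. So $\eps^2A^2\le(1-\nu)(B^2+\theta^2)$, and
\[
\mathfrak K\ge \mathfrak K_0-\varrho\mu c^2\omega^2|V|^2,\qquad \mathfrak K_0:=\frac\nu{\vp_z}(B^2+\theta^2)+\gamma p\,\vp_z\,d^2 .
\]
If $p=0$, then $\varrho c^2=0$ and the negative term is absent. If $p>0$, the identity $V=(B,-\theta)+d\,(\vp_y,1)$ and the Cauchy--Schwarz inequality give
\[
|V|^2\le\mathfrak K_0\Bigl(\frac{\vp_z}\nu+\frac N{\gamma p\,\vp_z}\Bigr)=\mathfrak K_0\,\frac{\vp_z(\gamma p+\nu|H|^2)}{\gamma\nu\,\varrho c^2P}.
\]
By \eqref{stab}, the negative term is then at most $(1-\delta)\mathfrak K_0$. Thus $\mathfrak K\ge\delta\mathfrak K_0$, and $\mathfrak K_0$ controls $\dvp_y^2+\dvp_z^2+\varrho c^2X_y^2$.
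\end{proof}

We now use $b=\beta(t,y,z)$ in place of $y$. Then $D_U$ becomes $\p_t$, $\p_y$ becomes $\beta_y\p_b$, and $\p_z$ becomes $\p_z+\beta_z\p_b$. Because $\beta-y\in\Sc^1$, this change of variables preserves $\Sc$ and $\Sc^1$, with tame estimates. In the new variables we set
\[
\J_0Y=(\eps\dvp,\sqrt\varrho\,\dvp,\sqrt\varrho\,X),\quad
\J_1Y=(\dvp_b,\dvp_z,\sqrt\varrho\,cX_b),\quad
\J Y=(\J_0Y_t,\J_1Y,\J_0Y).
\]
These operators commute with $\p_t$ and $\p_b$. There are matrices $\sM,\sG,\sK$ with entries in $\Sc$, the first and the last symmetric, such that
\[
\mathfrak L/\beta_y=\tfrac12\sM\J_0Y_t\cdot\J_0Y_t+\sG\J_1Y\cdot\J_0Y_t-\tfrac12\sK\J_1Y\cdot\J_1Y .
\]
By Lemma~\ref{lem:pos}, $\sM$ and $\sK$ are uniformly positive on the ranges of $\J_0$ and $\J_1$. Moreover $\sqrt\varrho\,R=\Oc(\J Y)$.

Multiply the second equation of \eqref{linprob} by $\varrho\mu$ and use \eqref{lin}. The two equations take the form
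\begin{multline}\label{abs}
\bigl(\p_t(\sM\J_0Y_t+\sG\J_1Y),\J_0Y'\bigr)+\bigl(\sK\J_1Y-\sG^\intercal\J_0Y_t,\J_1Y'\bigr)\\
=(\sB\J Y+\sfo,\J_0Y')+(\sC\J_0Y+\sg,\J_1Y').
\end{multline}
Here $(\cdot,\cdot)$ is the product of $L^2(\T\times I)$, the matrices $\sB,\sC$ have entries in $\Sc$, and $\sfo=\Oc(f)$, $\sg=\Oc(g)$. The identity is required for all $Y'=(\vp',X')$ with $\vp'\in H^1$, $\vp'|_{z=0,1}=0$ and $X',X'_b\in L^2$. We write $\sA=(\sM,\sG,\sK,\sB,\sC)$.

\section{Energy estimate}\label{sec:en}

In Lemmas~\ref{lem:en} and~\ref{lem:ex}, $Z=(\p_t,\p_b)$. Constants depend on $T$, on the positivity constants of $\sM,\sK$, and on $|\sA|_1$.

\begin{Lem}\label{lem:en}
Let $Y$ solve \eqref{abs}, with $\dvp|_{z=0,1}=0$, and assume that $Y$, $\dvp_z$ and their tangential derivatives are square integrable. Then
\begin{equation}\label{energy}
\|\J Y(t)\|^2\le C\Bigl(\|\J Y(0)\|^2+\|\sg(0)\|^2+\int_0^t\bigl(\|\J Y\|^2+\|\sg_t\|^2+\|\sfo\|^2\bigr)\Bigr).
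\end{equation}
\end{Lem}

\begin{proof}
Take $Y'=Y_t$. The two terms containing $\sG\J_1Y_t$ cancel. With $\sg^*=\sC\J_0Y+\sg$ we obtain
\[
\frac12\frac d{dt}\Bigl((\sM\J_0Y_t,\J_0Y_t)+(\sK\J_1Y,\J_1Y)\Bigr)\le C\bigl(\|\J Y\|^2+\|\sfo\|^2\bigr)+(\sg^*,\J_1Y_t).
\]
We integrate in time, and integrate the last term by parts. We have $\|\sg^*_t\|\le C\|\J Y\|+\|\sg_t\|$ and
\[
\|\sg^*(t)\|^2\le2\|\sg^*(0)\|^2+2T\int_0^t\|\sg^*_t\|^2 .
\]
The last inequality also holds with $\J_0Y$ in place of $\sg^*$. Young's inequality and the positivity of $\sM,\sK$ give \eqref{energy}.
\end{proof}

\begin{Lem}\label{lem:ex}
Let $\sfo,\sg\in\Sc$ be flat. Then \eqref{abs} has a flat solution, with $\dvp|_{z=0,1}=0$ and $X$ defined on $\{\varrho>0\}$, such that for all $n$
\begin{equation}\label{tame}
e_n:=\sup_t\max_{|\ell|\le n}\|Z^\ell\J Y\|\le C_n\bigl(|(\sfo,\sg)|_{n+1}+|\sA|_{n+1}|(\sfo,\sg)|_1\bigr).
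\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal V_k$ be the space of real pairs $Y$ whose components are combinations of $e^{ilb}\sin(\pi l'z)$ with $|l|\le k$ and $1\le l'\le k$. Add $k^{-1}(Y_{tt},Y')$ to the left side of \eqref{abs}, and require the resulting identity for $Y'\in\mathcal V_k$. This is a linear system of ordinary differential equations with positive definite mass matrix. Its solution $Y(t)\in\mathcal V_k$ with zero data is smooth and flat. Estimate \eqref{energy} holds for it, with the extra term $k^{-1}\|Y_t\|^2$ on the left.

The space $\mathcal V_k$ is invariant under $\p_b$. Hence $Z^\ell Y$ solves the same system, with sources
\begin{align*}
\sg^\ell&=Z^\ell\sg+[Z^\ell,\sC]\J_0Y-[Z^\ell,\sK]\J_1Y+[Z^\ell,\sG^\intercal]\J_0Y_t,\\
\sfo^\ell&=Z^\ell\sfo+[Z^\ell,\sB]\J Y-\p_t\bigl([Z^\ell,\sM]\J_0Y_t+[Z^\ell,\sG]\J_1Y\bigr).
\end{align*}
For $|\ell|\le n$, the Leibniz rule gives
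\[
\|\p_t\sg^\ell\|+\|\sfo^\ell\|\le C_n\Bigl(|(\sfo,\sg)|_{n+1}+|\sA|_1\max_{|\ell'|\le n}\|Z^{\ell'}\J Y\|+\sum_{i<n}|\sA|_{n+1-i}\,e_i\Bigr).
\]
By \eqref{energy} and Gronwall's lemma,
\[
e_n\le C_n\Bigl(|(\sfo,\sg)|_{n+1}+\sum_{i<n}|\sA|_{n+1-i}\,e_i\Bigr).
\]
Now \eqref{tame} follows by induction from the interpolation inequality
\[
|F|_{n+1-i}|G|_{i+1}\le C_n\bigl(|F|_{n+1}|G|_1+|F|_1|G|_{n+1}\bigr).
\]

These bounds are uniform in $k$, and $k^{-1/2}\|Y_{tt}\|$ is bounded too. A subsequence of $(\dvp,\sqrt\varrho X)$ therefore converges weakly with all tangential derivatives. The second component of the limit vanishes where $\varrho=0$, so it has the form $\sqrt\varrho X$. The limit solves \eqref{abs}, because $\bigcup_k\mathcal V_k$ is dense among the test functions.
\end{proof}

\begin{Rem}\label{rem:scalar}
Both proofs apply without change to the scalar problem in which $z$ is frozen, $\dvp$ is absent, $\J_0X=X$ and $\J_1X=cX_b$. The constants are uniform for $c$ in a bounded subset of $[0,\infty)$.
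\end{Rem}

We can now invert the linearization of $\Phi$, in norms that carry no weight.

\begin{Prop}\label{prop:lin}
Let $W$ be a stable state, and let $F=(\p_zg,f_2,f_3)\in\Sc^{-1}\times\Sc^1\times\Sc$ be flat. Then $\Phi'(W)\dot W=F$ has a unique flat solution $\dot W\in\Sc^1\times\Sc^1\times\Sc$ with $\dvp|_{z=0,1}=0$. In the norms of these spaces,
\[
|\dot W|_n\le C_n\bigl(|F|_{n+r}+(1+|W|_{n+r})|F|_r\bigr).
\]
Here $r$ is independent of $n$. The constant $C_n$ depends only on $T$, $\delta$, $|W|_r$, the lower bounds of $m,s$, and upper bounds for finitely many norms of the profile.
\end{Prop}

\begin{proof}
We call an estimate of this form tame, with $r$ allowed to increase from line to line. By interpolation, compositions of tame linear operations are tame. We first solve \eqref{linprob} with $f=f_2+cf_3$.

\emph{Step 1: bounds for $\dvp$ and $\dot q$.} Take the solution given by Lemma~\ref{lem:ex}, and return to the variable $y$. By Sobolev's inequality in the tangential variables, $\dvp$, $\dvp_z$ and $\sqrt\varrho X$ have tame bounds in $L^2(I;C^n([0,T]\times\T))$. So does $\dot q$, in which $X$ appears only with the factor $\varrho$. The linearization of \eqref{E1} expresses $\p_z(\dot q-g)$ through tangential derivatives of $\dvp$, $\dvp_z$ and $\varrho X$. Hence it satisfies the same bounds. Since $H^1(I)\subset L^\infty(I)$, we conclude that $\dvp$ and $\dot q$ belong to $\Sc$, with tame bounds.

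\emph{Step 2: bounds for $X$ and $\dvp_z$.} The equation $\dot\Eb_2=f$ holds for almost every $z$ with $\varrho(z)>0$. We eliminate $\dvp_z$ and $\dot P$ from it by linearizing \eqref{Pi}. By \eqref{var}, the result is
\begin{equation}\label{lintube}
N D^2X-c^2\Gamma X_{yy}=\Oc(D_UX,cX_y,X)+f^*,\qquad \Gamma=\frac{\vp_z}\mu\,\frac{\gamma P\,\mathfrak h}{\gamma p+\mathfrak h}.
\end{equation}
Here $f^*$ is $f$ plus a combination of tangential derivatives of $\dvp$ and $\dot q$, of order at most two. By Step 1 it has tame bounds in $\Sc$.

For fixed $z$, the principal part of \eqref{lintube} has the Lagrangian
\[
\tfrac12N(D_UX)^2+N\omega\,(D_UX)(cX_y)-\tfrac12(\Gamma-N\omega^2)(cX_y)^2 .
\]
Since $N=\vp_z^2|H|^2$, \eqref{stab} and \eqref{hnu} give
\[
N\omega^2\le(1-\delta)\frac{\vp_z}\mu\,\frac{\gamma P\,\nu|H|^2}{\gamma p+\nu|H|^2}\le(1-\delta)\Gamma .
\]
By Remark~\ref{rem:scalar}, equation \eqref{lintube} has a unique smooth flat solution for almost every $z$, with tame bounds uniform in $z$. Where $\varrho>0$, this solution is the function $X$ already found. Where $\varrho=0$, we use it to define $X$. This does not affect $\dot\Eb_1$ or $\dot q$, and it gives $\dot\Eb_2=f$ there as well. Thus $X\in\Sc$. The linearization of $\vp_z=\Lambda$ then gives $\dvp_z\in\Sc$. All the bounds are tame.

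\emph{Step 3: determination of $\dot\beta$ and $\dot\alpha$.} Let $\Bc^0_a,\Bc^0_\vp$ denote $\Bc_a,\Bc_\vp$ evaluated at $(\vp,\beta)$. As in \eqref{var},
\[
\Bc^0_a(-\beta_yX)=ND_U^2X+\Oc(D_UX,X),
\]
with coefficients in $\Sc^1$. In the variables $(t,b,z)$ this is an ordinary differential operator in $t$. It therefore has a tame inverse on the flat elements of $\Sc$ and of $\Sc^1$.

By Taylor's formula,
\[
\Bc_a(\vp,a)=\Bc_a^0+c\,\Rc_a,\qquad\Bc_\vp(\vp,a)=\Bc^0_\vp+c\,\Rc_\vp,
\]
where $\Rc_a,\Rc_\vp$ are tangential operators with coefficients in $\Sc$. Differentiating $c\,\Phi_3=\Eb_2-\Phi_2$, we find, with $\dot a=\dot\beta+c\dot\alpha$,
\[
\dot\Phi_2=\Bc^0_a\dot\beta+\Bc^0_\vp\dvp,\qquad
\dot\Phi_3=\Bc^0_a\dot\alpha+\Rc_a\dot a+\Rc_\vp\dvp+c\,\dot\Gc .
\]
The second formula holds for $c=0$ by continuity in the parameter $c$. With $(\dvp,\dot a)$ as found above, define $\dot\beta\in\Sc^1$ and $\dot\alpha\in\Sc$ by
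\[
\Bc^0_a\dot\beta=f_2-\Bc^0_\vp\dvp,\qquad \Bc^0_a\dot\alpha=f_3-\Rc_a\dot a-\Rc_\vp\dvp-c\,\dot\Gc .
\]
Add $c$ times the second equation to the first, and use $\dot\Eb_2=f_2+cf_3$. We get $\Bc^0_a(\dot\beta+c\dot\alpha-\dot a)=0$. Thus $\dot a=\dot\beta+c\dot\alpha$, and $\dot W=(\dvp,\dot\beta,\dot\alpha)$ is the required solution.

\emph{Step 4: uniqueness.} If $F=0$, Lemma~\ref{lem:en} gives $\dvp=0$ and $\sqrt\varrho X=0$. Then $\dot q=0$, so $X=0$ by Step 2, and $\dot\beta=\dot\alpha=0$ by Step 3.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

To obtain uniformity in the profile, we apply the Nash--Moser theorem to a whole family at once. Let $(W^\iota)$ be a family of states on $[0,T]$, each with its own profile and operator $\Phi^\iota$. Assume that all norms are bounded uniformly in $\iota$, and that the states are stable with a common margin.

Let $\mathbb F$ be the space of bounded families of flat elements of $\Sc^1\times\Sc^1\times\Sc$ whose first component vanishes at $z=0,1$. Let $\mathbb G$ be the space of bounded families of flat elements of $\Sc^{-1}\times\Sc^1\times\Sc$. Both are graded by the suprema over $\iota$ of the norms.

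\begin{Lem}\label{lem:NM}
The map $\Psi:(\hat W^\iota)\mapsto\bigl(\Phi^\iota(W^\iota+\hat W^\iota)-\Phi^\iota(W^\iota)\bigr)$ is a diffeomorphism from a neighborhood of $0$ in $\mathbb F$ onto a neighborhood of $0$ in $\mathbb G$. The states $W^\iota+\hat W^\iota$ are stable with a common margin.
\end{Lem}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
Prescribe $\beta=y$, $\beta_t=-U_0$, $\alpha=0$ and $\alpha_t=-\omega_0$ at $t=0$. The coefficients of $\beta_{tt}$ in $\Phi_2$ and of $\alpha_{tt}$ in $\Phi_3$ are $-N/\beta_y$ and $-N/a_y$. Given the series for $\vp$ in (H3), the equations $\Phi_2=\Phi_3=0$ thus determine formal series for $\beta-y$ and $\alpha$, with coefficients in $\Sc^1$ and $\Sc$ respectively. The series $a=\beta+c\alpha$ solves \eqref{E2} and \eqref{ic}, so it is the one in (H3). Hence $\Phi_1=0$ formally as well.

By Borel's lemma there is a state $W$ with these Taylor series. Adding to $\vp$ a flat function affine in $z$, we may assume \eqref{bc}. By (H2), $W$ is stable on some interval $[0,T_0]$, and $\Phi(W)$ is flat. For a bounded family, we apply Borel's lemma to functions with values in the Banach space of bounded families. Then $T_0$ and all bounds are uniform.

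Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. By flatness, $\chi(t/T)\Phi(W)\to0$ in $\mathbb G$ as $T\to0$, where $\mathbb G$ is taken on $[0,T_0]$. For small $T$, Lemma~\ref{lem:NM} gives $\hat W\in\mathbb F$ with
\[
\Phi(W+\hat W)=(1-\chi(t/T))\,\Phi(W).
\]
The right side vanishes on $[0,T]$, which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ten}}
We first draw a consequence of Lemma~\ref{lem:NM}. Let the family be indexed by $\eta\in(0,\eta_0]$, and let $F=(F^\eta)\in\mathbb G$. The curve $\tau\mapsto\Psi^{-1}(\tau F)$ is smooth near $\tau=0$ and vanishes there. Take its component of index $\eta$ at $\tau=\eta$. For small $\eta$ we obtain flat $\hat W^\eta$ with
\begin{equation}\label{pert}
\Phi^\eta(W^\eta+\hat W^\eta)=\Phi^\eta(W^\eta)+\eta F^\eta,\qquad|\hat W^\eta|_n\le C_n\eta .
\end{equation}

Now let $W$ be a stable state associated with $(\vp,a)$, and let $\Phi^\eta$ correspond to $\varrho+\eta$. For small $\eta$, the state $W^\eta=W$ is uniformly stable for these profiles. We have
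\[
\Phi^\eta(W)=\Phi(W)+\eta F_0,\qquad F_0=\bigl(\mu Dv+\p_z(c^2P),\,0,\,0\bigr).
\]
Apply \eqref{pert} with $F^\eta=-(1-\chi(2t/t_0))F_0$. On $[t_0,T]$ we get $\Phi^\eta(W+\hat W^\eta)=\Phi(W)$. Since $\Phi_1(W)=0$ and $\Phi_2(W)+c\,\Phi_3(W)=0$, the state $W+\hat W^\eta$ gives the required solution. \qed

\medskip
The claim on the lifespan in Remark~\ref{rem:data} also follows from \eqref{pert}. Let $W^\eta$ be the steady state, with $\eta$ times the affine interpolation of the wall displacements added to $\vp$, and take $F^\eta=-\Phi(W^\eta)/\eta$.

\subsection{Proof of Theorem~\ref{thm:stab}}
Insert $(\tilde\vp,\tilde a)$ into the equations with the \emph{first} profile. This gives $\Eb_1=\p_zg_0$ and $\Eb_2=f_0$, where
\[
\|g_0\|+\|Zg_0\|+\|f_0\|\le C\Delta .
\]
Here the undifferentiated part of the error in $\Eb_1$ is written as the derivative of its primitive in $z$. From now on $\tilde\mu,\tilde P$ are computed with the first profile.

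Set $\dvp=\tilde\vp-\vp$ and $X=-(\tilde a-a)/\tilde a_y$, and define $\theta,d,A,B,\xi$ as before. Coefficients in $\Oc$ and $R$ may now depend on both solutions. Let $Q(\cdots)$ denote a quadratic form with coefficients in $\Sc$. Its arguments below belong to $\Sc$ themselves, so that
\begin{equation}\label{quad}
Q(f_1,\dots,f_k),\ ZQ(f_1,\dots,f_k)=\Oc(f_1,\dots,f_k).
\end{equation}
From $D(\tilde a-a)=-(\tilde u-u)\tilde a_y$, from $\tilde\mu-\mu=\p_y\int_a^{\tilde a}m$, and from Taylor's formula, we obtain the counterpart of \eqref{var}:
\begin{equation}\label{vardiff}
\begin{aligned}
\tilde u-u&=DX+\Oc(X), & \tilde v-v&=\xi+\Oc(X)+\dvp_y\,DX,\\
\tilde\mu-\mu&=\p_y\bigl(\Oc(X)\bigr), & \tilde P-P&=-\gamma Pd+\Oc(X)+Q(X_y,\theta).
\end{aligned}
\end{equation}
By \eqref{quad}, $D(\dvp_yDX)$ and $c^2\p_yQ(X_y,\theta)$ are of type $R$. Hence $\tilde D\tilde u-Du=D^2X+R$ and $\tilde D\tilde v-Dv=D\xi+R$. The differences of $\Eb_1$ and $\Eb_2$ thus have the form \eqref{lin}, except that the first contains the additional terms
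\[
\p_t\bigl(\eps^2Q(\dvp_t,\dvp_z)\bigr)+\p_yQ(\dvp_y,\dvp_z)+\p_zQ(\dvp_y,\dvp_z,\eps\dvp_t,\sqrt\varrho\,cX_y).
\]
By \eqref{quad}, the first of these equals $\eps\,\Oc(\J Y)$, and we include it in $\sfo$. We include the other two in $\sg$. Then $Y$ solves \eqref{abs} with
\[
\|\sg\|+\|\sg_t\|+\|\sfo\|\le C\bigl(\|\J Y\|+\Delta\bigr).
\]
Lemma~\ref{lem:en} and Gronwall's lemma give $\|\J Y(t)\|\le C(\|\J Y(0)\|+\Delta)$. Finally, $\|\J Y\|$ is equivalent to $\mathcal D$, by \eqref{vardiff} and Poincar\'e's inequality. \qed

\subsection{Proof of Proposition~\ref{prop:reg}}
Let a tilde now denote values on the line $z'$, and put $X=-(\tilde a-a)/\tilde a_y$. We subtract the equations \eqref{tube} on the two lines. Since $\vp,q\in\Sc^1$, replacing $\tilde\vp$, $\tilde q$ and the profile at $z'$ by their values at $z$ produces an error $e$. Each $C^n$ norm of $e$ is bounded by a quantity like the right side of the asserted estimate.

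As in \eqref{vardiff}, $\tilde u-u=DX+\Oc(X)$, and $\tilde\sigma-\sigma=-s(a,z)\tilde a_yX_y+\Oc(X)$. By \eqref{Pi}, the difference of the values of $\Pi$ is $\tilde\sigma-\sigma$ times a smooth function with a positive lower bound. Therefore
\[
ND^2X-c^2\bar\Gamma X_{yy}=\Oc(DX,cX_y,X)+e,
\]
with $\bar\Gamma$ uniformly smooth and uniformly positive. In the variables $(t,a)$ this is a scalar problem as in Remark~\ref{rem:scalar}. At $t=0$ we have $X=0$ and $DX=\tilde u_0-u_0$, and the higher time derivatives are determined by the equation. Applying \eqref{energy} to the derivatives of $X$, as in Lemma~\ref{lem:ex}, we obtain the bound for $\tilde a-a$. The bound for $\vp_z$ follows from $\vp_z=\Lambda$. \qed

\section{Normal modes analysis}\label{sec:modes}

We show that the tube speed is the exact threshold for estimates that are uniform across the field lines. Let $\eps=0$, $\varrho=m=s=1$, and let $c>0$ be constant. Put
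\[
c_s^2=\gamma c^2,\qquad c_T^2=\frac{c_s^2}{1+c_s^2}.
\]
Divide $I$ into $2n$ equal intervals, and let $u_n(z)$ take the values $V$ and $-V$ alternately. Then $\vp=z$, $a=y-u_n(z)t$ is a bounded family of steady solutions. If $0\le V<c_T$, it is uniformly stable, with $U=0$.

\begin{Prop}\label{prop:sharp}
Let $c_T<V<\min\{1,c_s\}$. There is $\lambda_0>0$ with the following property. For every large integer $k$ and all $n\ge n(k)$, the homogeneous linearized problem has a nonzero solution $e^{ik(y-\lambda t)}Y(z)$ with $\operatorname{Im}\lambda>\lambda_0$ and $|\lambda|$ bounded independently of $k$ and $n$. Consequently, no linear estimate with a finite loss of tangential derivatives holds uniformly in $n$.
\end{Prop}

\begin{proof}
The linearized equations are
\[
D^2\dvp-\dvp_{yy}+\dot q_z=0,\qquad D^2X=c_s^2\,\p_y(X_y+\dvp_z),\qquad \dot q=-c_s^2(X_y+\dvp_z)-\dvp_z .
\]
Let $\operatorname{Im}\lambda>0$ and $\zeta=(\lambda-u_n)^2$, so that $\zeta\notin[0,\infty)$. For a normal mode, the second equation gives $X_y=c_s^2\dvp_z/(\zeta-c_s^2)$. What remains is
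\[
\dvp_z=-C_1\dot q,\qquad\dot q_z=k^2C_2\dvp,\qquad C_1=\frac{\zeta-c_s^2}{(1+c_s^2)(\zeta-c_T^2)},\quad C_2=\zeta-1 .
\]
Let $\Delta_n(\lambda)$ be the value of $\dvp(1)$ for the solution with $\dvp(0)=0$, $\dot q(0)=1$. It is holomorphic in $\operatorname{Im}\lambda>0$, and its zeros give the required modes.

As $n\to\infty$, the coefficients $C_i$ converge weakly-$*$ to the averages $\bar C_i$ of their two values. The solutions of the ordinary differential system converge uniformly. Hence, locally uniformly in $\lambda$,
\[
\Delta_n\to\Delta_\infty=-\bar C_1\,\frac{\sin\vartheta}{\vartheta},\qquad\vartheta^2=k^2\bar C_1\bar C_2 .
\]

For $\lambda=i\tau$ the two values of $C_i$ are conjugate, so $h(\tau)=\bar C_1\bar C_2$ is real. It is continuous on $[0,\infty)$. Our assumption on $V$ gives $h(0)>0$, while $h(\tau)\to-\infty$ as $\tau\to\infty$. Choose $\lambda_0>0$ with $h(\lambda_0)>0$. For large $k$ there is $\tau_k>\lambda_0$, bounded in $k$, with $k^2h(\tau_k)=\pi^2$. Thus $\Delta_\infty(i\tau_k)=0$. Since $\Delta_\infty\not\equiv0$, Hurwitz's theorem gives a zero of $\Delta_n$ near $i\tau_k$ for all large $n$. The corresponding mode grows faster than $e^{k\lambda_0t}$, whereas each tangential derivative costs only a factor $Ck$.
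\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:NM}}\label{app}

We use the terminology of Hamilton \cite{Ha}. A graded Fr\'echet space is \emph{tame} if it is a tame direct summand of the space $\Sigma(\mathcal X)$ of exponentially decreasing sequences in a Banach space $\mathcal X$. A continuous map $\Psi$ is tame if locally $|\Psi(W)|_n\le C_n(1+|W|_{n+r})$ for some $r$ and all large $n$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. The following statement combines Theorems I.5.3.1, II.3.1.1 and III.1.1.1 of \cite{Ha}.

\emph{Let $\mathbb F,\mathbb G$ be tame spaces, and let $\Psi$ be a smooth tame map from an open set $\mathcal U\subset\mathbb F$ to $\mathbb G$. Assume that $\Psi'(W)$ is bijective for every $W\in\mathcal U$, and that $(W,F)\mapsto\Psi'(W)^{-1}F$ is continuous and tame. Then $\Psi$ is locally invertible, with smooth tame local inverses.}

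Each of our spaces $\mathbb F,\mathbb G$ is the space of smooth flat functions on $[0,T]\times\T$ with values in a Banach space $\mathcal X_0$ of bounded families of functions of $z$. To see that it is tame, extend such a function by zero for $t<0$, and beyond $t=T$ by Seeley's operator \cite{Se} with a cut-off. We may regard the result as a function on a two-dimensional torus. Its dyadic Fourier blocks define a tame linear map into $\Sigma(C^0(\T^2;\mathcal X_0))$. A tame left inverse is obtained as follows. Project each term of a sequence on the corresponding block and sum. Then subtract the Seeley extension of the restriction of the sum to $-1\le t\le0$, and restrict to $[0,T]$.

The map $\Psi$ is built from tangential derivatives, the maps $\p_z:\Sc^1\to\Sc$ and $\p_z:\Sc\to\Sc^{-1}$, products, and compositions with functions that are smooth uniformly in $z$ and $\iota$. The chain rule and interpolation in $(t,y)$ show that it is smooth tame.

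Since $\gamma\nu P$ is bounded below, the inequalities \eqref{stab} persist, with margin $\delta/2$, on a neighborhood $\mathcal U$ of $0$ in $\mathbb F$. Proposition~\ref{prop:lin}, applied for each $\iota$, shows that $\Psi'$ is bijective on $\mathcal U$ and that its inverse satisfies a tame estimate. The inverse is continuous, by this estimate and the identity
\[
\Psi'(W_1)^{-1}-\Psi'(W_2)^{-1}=\Psi'(W_1)^{-1}\bigl(\Psi'(W_2)-\Psi'(W_1)\bigr)\Psi'(W_2)^{-1}.
\]
Since $\Psi(0)=0$, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{CDS14} D. Catania, M. D'Abbicco, P. Secchi, Stability of the linearized MHD-Maxwell free interface problem, \emph{Commun. Pure Appl. Anal.} \textbf{13} (2014), 2407--2443.

\bibitem{CDS16} D. Catania, M. D'Abbicco, P. Secchi, Weak stability of the plasma-vacuum interface problem, \emph{J. Differential Equations} \textbf{261} (2016); arXiv:1604.03759.

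\bibitem{CG} A. Corli, O. Gu\`es, Stratified solutions for systems of conservation laws, \emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 2459--2486.

\bibitem{CS} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, \emph{Arch. Ration. Mech. Anal.} \textbf{206} (2012), 515--616.

\bibitem{FR} E. Frieman, M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Mod. Phys.} \textbf{32} (1960), 898--902.

\bibitem{GP} J. P. Goedbloed, S. Poedts, \emph{Principles of Magnetohydrodynamics}, Cambridge University Press, Cambridge, 2004.

\bibitem{Ha} R. S. Hamilton, The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{7} (1982), 65--222.

\bibitem{JM} J. Jang, N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, \emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 61--111.

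\bibitem{LZ} H. Lindblad, J. Zhang, Anisotropic regularity of the free-boundary problem in compressible ideal magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023); arXiv:2106.12173.

\bibitem{LL} S. Liu, T. Luo, Physical vacuum problems for the full compressible Euler equations: low-regularity Hadamard-style local well-posedness, arXiv:2411.17153.

\bibitem{MSTTY} A. Morando, P. Secchi, Y. Trakhinin, P. Trebeschi, D. Yuan, Well-posedness of the two-dimensional compressible plasma-vacuum interface problem, \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

\bibitem{MSTY} A. Morando, P. Secchi, P. Trebeschi, D. Yuan, Nonlinear stability and existence of two-dimensional compressible current-vortex sheets, \emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023).

\bibitem{ST} P. Secchi, Y. Trakhinin, Well-posedness of the plasma-vacuum interface problem, \emph{Nonlinearity} \textbf{27} (2014), 105--169.

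\bibitem{STW} P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma--vacuum interfaces, arXiv:2604.26864.

\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 625--626.

\bibitem{Sp} H. C. Spruit, Motion of magnetic flux tubes in the solar convection zone and chromosphere, \emph{Astron. Astrophys.} \textbf{98} (1981), 155--160.

\bibitem{T05} Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, \emph{Arch. Ration. Mech. Anal.} \textbf{177} (2005), 331--366.

\bibitem{T24} Y. Trakhinin, On well-posedness of the two-dimensional MHD--Maxwell free interface problem, \emph{Lobachevskii J. Math.} \textbf{45} (2024).

\bibitem{TW} Y. Trakhinin, T. Wang, Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} \textbf{239} (2021), 1131--1176.

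\end{thebibliography}

\end{document}
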